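\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newtheoremstyle{dotless}{}{}{}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}
\newtheorem*{repthm}{Theorem}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Sep}{\mathbb{S}}
\newcommand{\Dis}{\mathbb{D}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oZ}{\overline{Z}}

\begin{document}
\title[The Asymptotic Cone of Teichm\"uller Space: Walls and Pieces]
{The Asymptotic Cone of Teichm\"uller Space: Walls and Finest Pieces}
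\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sultan's description of the finest pieces in the
asymptotic cones of Teichm\"uller space with the Weil-Petersson metric, for all
surfaces of finite type. The proof rests on one observation: a path avoiding a
point of the cone yields a finite chain of half-spaces, and in a shortest such
chain consecutive half-spaces come from disjoint subsurfaces. This replaces the
regions of sublinear growth, the jets and the structurally integral corners of
the original argument. The same chains give a brief proof of Sultan's lower
bounds on divergence and order of thickness for the once-punctured surface of
genus two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cut-points in asymptotic cones distinguish the negatively curved directions of a
space from its flat ones. In a cone of a hyperbolic space any two points are
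separated by a third, while in a cone of a product of unbounded geodesic spaces
no two are. Teichm\"uller space $\TT(S)$ with the Weil-Petersson metric shows
both kinds of behavior. By Brock \cite{brock} it is quasi-isometric to the pants
graph $\PP(S)$, where we will work throughout. Behrstock \cite{behrstock} found
cut-points in its cones. On the other hand, a multicurve with two complementary
components of positive complexity spans a product region in $\PP(S)$.

The cones are therefore tree-graded in the sense of Dru\c tu-Sapir
\cite{drutusapir}, and one would like to know their \emph{finest pieces}, the
maximal subsets in which no two points are separated by a point of the cone.
Sultan determined them in terms of the complex of separating multicurves
$\Sep(S)$, which we recall in Section \ref{sec:complex}. Our purpose is to give a
simpler proof of his theorem.

\begin{repthm} \textbf{\ref{thm:pieces}.} (\cite{sultan} Theorem 4.11).
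\emph{For any surface $S=S_{g,n}$ and any two points $a_\omega,b_\omega$ of any
asymptotic cone $\PP_\omega(S)$, these conditions are equivalent:
\begin{enumerate}
\item $a_\omega$ and $b_\omega$ are not separated by a point, that is, they lie
in a common finest piece;
\item arbitrarily close to $a_\omega$ and $b_\omega$ there are points with
representatives $(a'_i)$ and $(b'_i)$ satisfying
$\lim_\omega d_{\Sep(S)}(a'_i,b'_i)<\infty$.
\end{enumerate}}
\end{repthm}

Earlier theorems of this type are due to Behrstock-Charney
\cite{behrstockcharney} for right angled Artin groups and to
Behrstock-Kleiner-Minsky-Mosher \cite{bkmm} for mapping class groups.

The hard implication is $(1)\Rightarrow(2)$. In \cite{sultan} one assumes that
(2) fails and constructs a cut-point, in one of two ways. The first uses the
existence and separation theorems for microscopic jets from \cite{bkmm}. The
second refines a hierarchy, in the manner of the theory of sublinear growth
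\cite{behrstockminsky}, until a \emph{structurally integral corner} appears, and
these corners need a separation theorem of their own.

We construct no cut-point and need none of this theory. A \emph{wall} will be a
division of an ultraproduct of curve graphs into two convex halves. Suppose that
a path from $a_\omega$ to $b_\omega$ avoids a point on a hierarchy path between
them. Subdivide it finely. The two ends of each step lie in a half-space that
misses the avoided point, so we obtain a finite chain of such half-spaces. In a
shortest chain no half-space contains a neighbor. Hence consecutive walls cross,
which forces their subsurfaces to be disjoint, and we have a path of bounded
length in $\Sep(S)$. Moving the avoided point along the hierarchy path gives (2).
The only inputs are the standard properties of subsurface projections listed in
Theorem \ref{thm:tools}. They also underlie the original proof, and none of them
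concerns asymptotic cones.

Several ideas here come from earlier work. The model is the relation between cut
vertices of a CAT(0) cube complex and crossings of its hyperplanes
\cite{niblo}, and hyperplanes are also the tool of \cite{behrstockcharney}. Lemma
\ref{lem:cross}, that crossing forces disjointness, is a version without
constants of a known principle; see Behrstock-Dru\c tu-Sapir \cite{bds}, Bowditch
\cite{bowditch}, and especially Behrstock-Hagen-Sisto \cite[Section
2]{quasiflats}. Dividing sequences according to whether a projection distance is
bounded is also how jets work in \cite{bkmm}. The count in Lemma \ref{lem:count}
is a ``passing up'' argument, as in \cite{hhs2,durham}. For the easier
implication $(2)\Rightarrow(1)$ we keep Sultan's idea of tightening a path
\cite[Theorem 3.11]{sultan}, carried out by a single extremal choice. What is new
is the use of shortest chains of half-spaces in place of the construction of
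cut-points.

The principal application in \cite{sultan} is to the surface $S_{2,1}$, whose
Teichm\"uller space Brock-Masur \cite{brockmasur} had shown to be thick of order
at most two, in the sense of \cite{bdm}. Since the length of our chain is
controlled by the length of the detour, Sultan's lower bounds follow quickly as
well.

\begin{repthm} \textbf{\ref{thm:divergence}.} (\cite{sultan} Section 5).
\emph{The divergence of $\PP(S_{2,1})$ is superquadratic. Consequently
$\PP(S_{2,1})$ is not strongly thick of order at most one.}
\end{repthm}

\section{Preliminaries}

\subsection{Curves and essential subsurfaces}
Let $S=S_{g,n}$ have complexity $\xi(S)=3g-3+n\geq1$. Curves and subsurfaces are
taken up to isotopy. A \emph{domain} is a connected essential subsurface, that
is, a complementary component $Y$ of a possibly empty multicurve, with
$\xi(Y)\geq 1$. Two domains are nested (possibly equal), disjoint, or
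\emph{overlapping}. A multicurve \emph{cuts} $Y$ if it cannot be isotoped off
$Y$. Thus $\partial Y$ fails to cut $W$ exactly when $W$ is nested in $Y$ or
disjoint from $Y$. If $Y\subsetneq W$ then $\xi(Y)<\xi(W)$.

Two domains that are not disjoint \emph{fill} a domain: put them in minimal
position and add to their union all complementary disks and once-punctured disks.
It contains both, and it is disjoint from every domain that is disjoint from
both.

We write $\CC(Y)$ and $\PP(Y)$ for the curve graph and the pants graph of a
domain. Both are connected and unbounded. The metric of $\PP(S)$ is denoted by
$d$, and $\QQ(\mu)\subset\PP(S)$ is the set of pants decompositions containing
the multicurve $\mu$. For each $\mu$ that cuts $Y$, fix a vertex
$\mu_Y\in\CC(Y)$ of its subsurface projection, and put
$d_Y(\mu,\nu)=d_{\CC(Y)}(\mu_Y,\nu_Y)$. A pants decomposition cuts every domain.

\subsection{Ultrapowers and asymptotic cones}
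Fix a non-principal ultrafilter $\omega$, base points in $\PP(S)$, and scaling
constants with $\lim_\omega s_i=\infty$. Sequences that agree $\omega$-almost
surely are identified, statements about sequences are meant $\omega$-almost
surely, and a sequence of nonnegative numbers is called \emph{bounded} if its
$\omega$-limit is finite.

Let $\XX$ be the set of sequences $x=(x_i)$ of pants decompositions that
represent points $x_\omega$ of the cone $\PP_\omega(S)$, and write
\[
|xy|=\lim_\omega d(x_i,y_i)/s_i
\]
for the distance from $x_\omega$ to $y_\omega$. A point \emph{separates} two
other points if they lie in different components of its complement. The cone is a
geodesic space, so these components are path connected.

\subsection{Tools from mapping class groups}
Put $\{t\}_T=t$ if $t\geq T$, and $\{t\}_T=0$ otherwise.

\begin{thm}\label{thm:tools}
There are $\delta,M\geq1$, depending only on $S$, such that the following hold
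for all domains $Y,W$ and all pants decompositions $P,Q$.
\begin{enumerate}
\item[P1:] Geodesic triangles in $\CC(Y)$ are $\delta$-thin.
\item[P2:] If $\mu$ and $\nu$ cut $Y$ and $\mu\cup\nu$ is a multicurve, then
$d_Y(\mu,\nu)\leq M$.
\item[P3:] (Behrstock inequality.) If $Y$ and $W$ overlap, then
$d_Y(P,\partial W)\leq M$ or $d_W(P,\partial Y)\leq M$.
\item[P4:] (Bounded geodesic image.) If $Y\subsetneq W$ and $d_Y(P,Q)\geq M$,
then every geodesic $[P_W,Q_W]$ has a vertex that does not cut $Y$. Such a vertex
is within $1$ of $(\partial Y)_W$.
\item[P5:] (Distance formula.) For $T\geq M$, the quantities $d(P,Q)$ and
$\sum_Y\{d_Y(P,Q)\}_T$ agree up to multiplicative and additive constants
depending only on $S$ and $T$.
\item[P6:] (Hierarchy paths.) There is an $(M,M)$-quasi-geodesic
$\rho(0),\dots,\rho(n)$ from $P$ to $Q$ with the following properties for every
$Y$. If $j\leq k\leq l$, then $\rho(k)_Y$ is within $M$ of
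$[\rho(j)_Y,\rho(l)_Y]$. If $d_Y(P,Q)\geq M$, then $\rho$ meets
$\QQ(\partial Y)$.
\item[P7:] (Product regions.) For each multicurve $\mu$, the set $\QQ(\mu)$ is
uniformly quasi-isometric to the product of the pants graphs of those components
of $S\setminus\mu$ that are domains. It contains a point $P'$ with
$d_W(P,P')\leq M$ for every $W$ not cut by $\mu$.
\end{enumerate}
\end{thm}

Property P1 is from \cite{mm1} and P3 is \cite[Theorem 4.3]{behrstock}.
Properties P2 and P4--P6 are from \cite{mm2}: see Section 2, Theorem 3.1, Theorem
6.12 with Section 8, and Sections 4--6 there. See also \cite[Lemma 2.12]{bkmm}
for the composition of projections implicit in P4, and \cite[Section 4]{hhs2} and
\cite{brockmasur} for P5 and P6. In P7 the first assertion follows from P5, and
$P'$ is the union of $\mu$ with the projection of $P$ to $S\setminus\mu$; see
\cite{behrstock,behrstockminsky}.

We write $(v|w)_u$ for the Gromov product in a curve graph, and recall three
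standard facts \cite[Chapter III.H]{bh}. First, $(v|w)_u$ is at most the distance
from $u$ to $[v,w]$. Second, $(v|w')_u\geq\min\{(v|w)_u,(w|w')_u\}-O(\delta)$.
Third, if $u$ is a point of a geodesic nearest to $v$, then $(v|w)_u=O(\delta)$
for all $w$ on that geodesic.

\section{Complex of Separating Multicurves}\label{sec:complex}

In this section we show that bounded distance in $\Sep(S)$ rules out separation
by a point.

\begin{defn}[Separating complex \cite{sultan}]
A multicurve is \emph{separating} if at least two of its complementary components
are domains. These multicurves are the vertices of the graph $\Sep(S)$, and two
of them are adjacent if some domain is cut by neither. For pants decompositions
$P\neq Q$, let $d_{\Sep(S)}(P,Q)\in[0,\infty]$ be the infimum of
$d_{\Sep(S)}(\mu,\nu)$ over separating multicurves $\mu\subset P$ and
$\nu\subset Q$. Put $d_{\Sep(S)}(P,P)=0$.
\end{defn}

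The last convention matters only for the trivial case $a_\omega=b_\omega$ of
Theorem \ref{thm:pieces}.

It is convenient to replace multicurves by domains. Let $\Dis(S)$ be the graph
whose vertices are the domains that are disjoint from some domain, with edges
joining disjoint domains. If $Y$ and $Z$ are adjacent, then $\partial Y$,
$\partial Z$ and $\partial Y\cup\partial Z$ are separating multicurves, none of
which cuts $Y$. Hence, for all vertices $Y,Z$,
\begin{equation}\label{eq:SD}
d_{\Sep(S)}(\partial Y,\partial Z)\leq d_{\Dis(S)}(Y,Z).
\end{equation}
Conversely, the domains that are components of the complement of a separating
multicurve $\mu$ are pairwise adjacent, and every domain not cut by $\mu$ is
adjacent to one of them. So if $\mu,\nu$ are separating and the domains $Y,Z$ are
components of $S\setminus\mu$ and $S\setminus\nu$, then
\begin{equation}\label{eq:DS}
d_{\Dis(S)}(Y,Z)\leq 4\,d_{\Sep(S)}(\mu,\nu)+1.
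\end{equation}

The product regions along a path in $\Dis(S)$ may be too distant to appear in the
cone. The next lemma corrects this.

\begin{lem}\label{lem:tight}
Suppose $\partial Y\subset P$, $\partial Z\subset Q$ and
$d_{\Dis(S)}(Y,Z)=m<\infty$. There is a geodesic $Y=Y_0,\dots,Y_m=Z$ in $\Dis(S)$
such that each $\QQ(\partial Y_{j-1}\cup\partial Y_j)$ contains a point within
$C\,d(P,Q)+C$ of $P$, where $C$ depends only on $S$ and $m$.
\end{lem}

\begin{proof}
Choose a geodesic that maximizes $\sum_j\xi(Y_j)$. We claim that if
$\partial Y_j$ cuts a domain $W$, then so do all of
$\partial Y_0,\dots,\partial Y_j$, or all of $\partial Y_j,\dots,\partial Y_m$.

Otherwise there are $k<j<l$ such that $\partial Y_k$ and $\partial Y_l$ do not
cut $W$. If $W$ is nested in $Y_k$, then it is disjoint from $Y_{k+1}$, and so
$k+1\neq j$. We may thus assume that $W$ is disjoint from $Y_k$, and likewise
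from $Y_l$. As the path is geodesic, $k=j-1$ and $l=j+1$. The domain filled by
$W$ and $Y_j$ is then disjoint from $Y_{j-1}$ and $Y_{j+1}$ and properly contains
$Y_j$. This contradicts maximality and proves the claim.

Let $P'$ be given by P7 for $\mu=\partial Y_{j-1}\cup\partial Y_j$. If $\mu$ cuts
$W$, then by the claim and P2, $P'_W$ is within $(m+2)M$ of $P_W$ or of $Q_W$. If
not, it is within $M$ of $P_W$. So $d_W(P,P')\leq d_W(P,Q)+(m+2)M$ for all $W$,
whence
\[
\{d_W(P,P')\}_{2(m+2)M}\leq 2\{d_W(P,Q)\}_M .
\]
Sum over $W$ and apply P5.
\end{proof}

\begin{lem}\label{lem:nosep}
If $a,b\in\XX$ and $d_{\Sep(S)}(a_i,b_i)$ is bounded, then no point separates
$a_\omega$ and $b_\omega$.
\end{lem}

\begin{proof}
For a sequence $\overline\mu$ of separating multicurves, let
$\QQ_\omega(\overline\mu)\subset\PP_\omega(S)$ be the ultralimit of the sets
$\QQ(\mu_i)$. If it is nonempty, then by P7 it is homeomorphic to a product of
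two unbounded geodesic spaces. In that case it is infinite, and it remains
connected when any point is removed.

We may assume $a_\omega\neq b_\omega$. By \eqref{eq:DS}, Lemma \ref{lem:tight}
applies to $a_i,b_i$ with $m$ independent of $i$. It gives sequences of domains
$\oY_0,\dots,\oY_m$ such that $a_\omega\in\QQ_\omega(\partial\oY_0)$,
$b_\omega\in\QQ_\omega(\partial\oY_m)$, and each
$\QQ_\omega(\partial\oY_{j-1}\cup\partial\oY_j)$ is nonempty. Consecutive sets
$\QQ_\omega(\partial\oY_j)$ therefore have infinite intersection, so their union
remains connected when any point is removed.
\end{proof}

\section{Asymptotic cone of Teichm\"uller space}

The first subsection shows that walls cross only over disjoint domains and that
there are enough of them. The second deduces the description of the pieces.

\subsection{Walls}
For a sequence of domains $\oY=(Y_i)$, let $\CC(\oY)$ be the set of sequences of
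vertices $w_i\in\CC(Y_i)$. Each $x\in\XX$ has a projection
$x_{\oY}\in\CC(\oY)$. Say that $o\in\CC(\oY)$ is \emph{between} $w$ and $w'$ if
the distance from $o_i$ to $[w_i,w'_i]$ is bounded. By P1 the choice of geodesics
is irrelevant. A subset of $\CC(\oY)$ is \emph{convex} if it contains everything
between any two of its elements. In particular, it contains everything at bounded
distance from one of its elements.

\begin{defn}[Wall]
A \emph{wall} with \emph{support} $\oY$ is a partition of $\CC(\oY)$ into two
convex \emph{sides}. The preimages of the sides in $\XX$ are its
\emph{half-spaces}. The wall \emph{separates} elements of opposite half-spaces.
Two walls \emph{cross} if each half-space of one meets each half-space of the
other.
\end{defn}

Note that half-spaces are sets of sequences, not subsets of the cone. If a wall
with support $\oY$ separates $x$ and $y$, then $d_{Y_i}(x_i,y_i)$ is unbounded.

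\begin{lem}\label{lem:cross}
Walls that cross have disjoint supports.
\end{lem}

\begin{proof}
Let the supports be $\oY$ and $\oZ$. We exclude the other three possibilities.

Suppose that they overlap. Take $x\in\XX$ that projects to the side of the first
wall not containing $(\partial\oZ)_{\oY}$, and to the side of the second not
containing $(\partial\oY)_{\oZ}$. Then $d_{Y_i}(x_i,\partial Z_i)$ and
$d_{Z_i}(x_i,\partial Y_i)$ are both unbounded, contrary to P3.

Suppose that one is properly nested in the other, say $\oY\subsetneq\oZ$. Take
$x,y$ that are separated by the first wall and project to the side of the second
not containing $(\partial\oY)_{\oZ}$. By P4, $(\partial\oY)_{\oZ}$ is between
$x_{\oZ}$ and $y_{\oZ}$, contrary to convexity.

Suppose that $\oY=\oZ$, and call the sides $A,A^c$ and $B,B^c$. Take
$w_1\in A\cap B^c$, $w_2\in A\cap B$, $w_3\in A^c\cap B$ and
$w_4\in A^c\cap B^c$. By P1 some $o$ is between each two of $w_1,w_2,w_3$, so
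$o\in A\cap B$. Being between $w_1$ and $w_3$, it is also between $w_1$ and $w_4$
or between $w_4$ and $w_3$, again by P1. So $o\in B^c\cup A^c$, a contradiction.
\end{proof}

To find walls we need an estimate in $\PP(S)$. Its point is that $K$ does not
depend on $D$.

\begin{lem}\label{lem:count}
There is an integer $K=K(S)\geq1$ with the following property. Let $P,Q,P',Q'$ be
pants decompositions, and for each domain $Y$ let $\sigma_Y$ be the distance
between chosen geodesics $[P_Y,Q_Y]$ and $[P'_Y,Q'_Y]$. If $\sigma_Y\leq D$ for
all $Y$, then
\[
d(P,P')\leq K\bigl(d(P,Q)+d(P',Q')\bigr)+C,
\]
where $C$ depends only on $S$ and $D$.
\end{lem}

\begin{proof}
Since $d_Y(P,P')\leq d_Y(P,Q)+\sigma_Y+d_Y(P',Q')$, we have
\[
\{d_Y(P,P')\}_{3M}\leq
3\{d_Y(P,Q)\}_M+3\{\sigma_Y\}_M+3\{d_Y(P',Q')\}_M .
\]
Call $Y$ \emph{large} if $\sigma_Y\geq M$. By P5 it suffices to bound the number
of large domains in terms of $S$ and $D$.

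Fix a domain $W$, a geodesic $[P_W,P'_W]$, and points $u\in[P_W,Q_W]$ and
$v\in[P'_W,Q'_W]$ at distance at most $D$. Let $Y\subsetneq W$ be large. Then P4
applies to all four geodesics from $P_W$ or $Q_W$ to $P'_W$ or $Q'_W$. So some
vertex $w\in[P_W,P'_W]$ does not cut $Y$, and $w$ is within $2$ of all four. Put
$c=2\delta+2$. By thinness of quadrilaterals, $w$ is within $c$ of
\[
[e,u]\cup[u,v]\cup[v,e']\qquad\text{for all }e\in\{P_W,Q_W\},\
e'\in\{P'_W,Q'_W\}.
\]
Hence $w$ is within $c$ of $[u,v]$, or of both subsegments $[P_W,u]$ and
$[u,Q_W]$, or of both subsegments $[P'_W,v]$ and $[v,Q'_W]$. In the last two
cases it is within $2c$ of $u$ or of $v$. So $w$ is always within $D+2c$ of $u$,
which leaves at most $N=2(D+2c)+1$ possibilities for $w$.

Thus every large $Y\subsetneq W$ is nested in one of at most $2N$ domains of
complexity less than $\xi(W)$, namely components of the surfaces $W\setminus w$.
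By induction, at most $(2N+1)^{\xi(W)}$ large domains are nested in $W$. Take
$W=S$.
\end{proof}

\begin{lem}\label{lem:exist}
If $p,q,y,z\in\XX$ and $|py|>K(|pq|+|yz|)$, then some half-space contains $y$ and
$z$ but neither $p$ nor $q$.
\end{lem}

\begin{proof}
For the quadruple $p_i,q_i,y_i,z_i$ choose a domain $Y_i$ maximizing $\sigma_Y$.
The maximum exists by P5. These maxima are unbounded, since otherwise Lemma
\ref{lem:count}, divided by $s_i$, would contradict the hypothesis. In $\CC(Y_i)$
let $u_i$ and $v_i$ be a closest pair of vertices on the geodesics chosen for
$p_i,q_i$ and for $y_i,z_i$, respectively.

For $w,w'\in\CC(\oY)$ write $w\sim w'$ if $(w_i|w'_i)_{u_i}$ is unbounded. By
hyperbolicity this relation is transitive. Let $A=\{w: w\sim v\}$. We now omit
the index $i$. By the choice of $u$ and $v$, the product $(p_Y|v)_u$ is bounded,
while $(y_Y|v)_u=d_Y(u,v)-(y_Y|u)_v$ is not. The same holds with $q$ and $z$ in
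place of $p$ and $y$. So $y,z$ project into $A$ and $p,q$ do not.

It remains to see that $A$ and its complement are convex. Let $o$ be between $w$
and $w'$. Then the last term is bounded in the identity
\[
(w|o)_u+(w'|o)_u=d_Y(u,o)+(w|w')_u-(w|w')_o .
\]
If $w,w'\in A$, then $w\sim w'$. As $(w'|o)_u\leq d_Y(u,o)$, the identity gives
$o\sim w$, so $o\in A$. Conversely, if $o\in A$, then $d_Y(u,o)$ is unbounded.
The identity gives $o\sim w$ or $o\sim w'$, so one of $w,w'$ is in $A$.
\end{proof}

The next lemma turns a detour into a chain of disjoint domains.

\begin{lem}\label{lem:chain}
Let $p,q,y_0,\dots,y_n\in\XX$, where $n\geq1$, and suppose that
\[
|py_j|>K\bigl(|pq|+|y_{j-1}y_j|\bigr)\qquad\text{for }1\leq j\leq n.
\]
Then there are half-spaces $H_1,\dots,H_m$, with $m\leq n$, such that:
\begin{enumerate}
\item[(i)] $y_0\in H_1$, $y_n\in H_m$, consecutive $H_j$ intersect, and no $H_j$
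contains $p$ or $q$;
\item[(ii)] the walls of consecutive $H_j$ cross;
\item[(iii)] every wall that separates $p$ from $q$ and $y_0$ from $y_n$ crosses
the wall of some $H_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{lem:exist}, applied to each pair $y_j,y_{j-1}$, gives a list of $n$
half-spaces satisfying (i). Take a shortest list satisfying (i). Neither of
$H_j,H_{j+1}$ contains the other, since the smaller could be deleted. They
intersect, and so do their complements, which contain $p$. This is (ii).

Consider a wall as in (iii). If each $H_j$ lay in one of its half-spaces, then by
(i) all would lie in the same one, and so would $y_0$ and $y_n$. Hence some $H_j$
meets both half-spaces. So does the complement of $H_j$, which contains $p$ and
$q$.
\end{proof}

\subsection{Finest pieces}

\begin{thm}[\cite{sultan} Theorem 4.11]\label{thm:pieces}
For any surface $S=S_{g,n}$ and any two points $a_\omega,b_\omega$ of any
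asymptotic cone $\PP_\omega(S)$, these conditions are equivalent:
\begin{enumerate}
\item $a_\omega$ and $b_\omega$ are not separated by a point, that is, they lie
in a common finest piece;
\item arbitrarily close to $a_\omega$ and $b_\omega$ there are points with
representatives $(a'_i)$ and $(b'_i)$ satisfying
$\lim_\omega d_{\Sep(S)}(a'_i,b'_i)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Both conditions hold if $a_\omega=b_\omega$, so assume otherwise, and fix
representatives $a,b\in\XX$.

$(2)\Rightarrow(1)$: Let $x_\omega\neq a_\omega,b_\omega$. Choose $a',b'$ as in
(2) with $|aa'|<|ax|$ and $|bb'|<|bx|$. Geodesics $[a_\omega,a'_\omega]$ and
$[b_\omega,b'_\omega]$ avoid $x_\omega$, and by Lemma \ref{lem:nosep} the point
$x_\omega$ does not separate $a'_\omega$ and $b'_\omega$. So it does not separate
$a_\omega$ and $b_\omega$.

$(1)\Rightarrow(2)$: Let $\rho_i(0),\dots,\rho_i(n_i)$ be a hierarchy path from
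$a_i$ to $b_i$. For $t\in[0,1]$ put
$\rho(t)=(\rho_i(\lfloor tn_i\rfloor))\in\XX$. Then $t\mapsto\rho(t)_\omega$ is a
bi-Lipschitz arc from $a_\omega$ to $b_\omega$. For $s<t$, let $\WW[s,t]$ be the
set of walls separating $\rho(s)$ and $\rho(t)$. It is nonempty, by Lemma
\ref{lem:exist} with $p=q$ and $y=z$. By P6 and convexity, the two half-spaces of
a wall pull back under $\rho$ to complementary intervals of $[0,1]$. Hence
\begin{equation}\label{eq:mono}
\emptyset\neq\WW[s,t]\subset\WW[s',t']\qquad\text{whenever }s'\leq s<t\leq t'.
\end{equation}
Let $\Gamma$ be the graph whose vertices are the walls, with edges joining walls
that cross.

\smallskip
\noindent\textbf{Claim.} \emph{For each $t\in(0,1)$ there are $t^-<t<t^+$ such
that $\WW[t^-,t^+]$ lies in a single component of $\Gamma$, and this component
has an edge.}
\smallskip

By (1), some path from $a_\omega$ to $b_\omega$ stays at distance at least $r>0$
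from $\rho(t)_\omega$. Choose $a=y_0,\dots,y_n=b$ representing points of this
path, with $|y_{j-1}y_j|\leq r/(6K)$. Choose $t^-<t<t^+$ so that $p=\rho(t^-)$
and $q=\rho(t^+)$ are within $r/(6K)$ of $\rho(t)$. Then
\[
|py_j|\geq 5r/6>r/2\geq K\bigl(|pq|+|y_{j-1}y_j|\bigr),
\]
so Lemma \ref{lem:chain} applies. Every wall in $\WW[t^-,t^+]$ separates $p$ from
$q$, and by \eqref{eq:mono} it separates $a$ from $b$. The claim now follows from
(ii) and (iii).

If two of the open intervals $(t^-,t^+)$ meet, then by \eqref{eq:mono} their sets
of walls meet. So the component in the claim is a locally constant function of
$t$, and hence is the same for all $t\in(0,1)$.

Take $s$ close to $0$ and $t$ close to $1$. Choose walls in $\WW[s^-,s]$ and
$\WW[t,t^+]$, with supports $\oY$ and $\oZ$. These walls lie in one component of
$\Gamma$, which has an edge. By Lemma \ref{lem:cross}, $Y_i$ and $Z_i$ are
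vertices of $\Dis(S)$ at bounded distance. The first wall separates $a$ from
$\rho(s)$, so the projections of $a$ and $\rho(s)$ to $\CC(\oY)$ are at unbounded
distance. By P6, hierarchy paths between them contain points
$a'_i\supset\partial Y_i$, and $|aa'|\leq M^2|a\rho(s)|$. Likewise there are
$b'_i\supset\partial Z_i$ with $|bb'|\leq M^2|b\rho(t)|$. By \eqref{eq:SD},
$d_{\Sep(S)}(a'_i,b'_i)$ is bounded. Since $|a\rho(s)|$ and $|b\rho(t)|$ can be
made as small as we like, (2) holds.
\end{proof}

\section{Thickness and Divergence of Teichm\"uller Spaces}

We end by applying Lemma \ref{lem:chain} to $S=S_{2,1}$. Filling in the puncture
gives the closed surface $\Sigma$ of genus two and a $1$-Lipschitz map
$\phi\colon\CC(S)\to\CC(\Sigma)$. What is special about $S_{2,1}$ is the
following fact; compare \cite{brockmasur} and \cite[Section 3]{sultan}.

\begin{lem}\label{lem:genus2}
If $Y_1,\dots,Y_m$ is a path in $\Dis(S)$ with $m\geq2$, then the curves of
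$\partial Y_1,\dots,\partial Y_m$ are mapped by $\phi$ to a set of diameter at
most $2$.
\end{lem}

\begin{proof}
We have $\chi(S)=-3$, and every domain other than a one-holed torus has
$\chi\leq-2$. So of two disjoint domains at least one is a one-holed torus, and a
domain of any other type is disjoint from at most one domain. Successive
one-holed tori in the path are therefore disjoint or equal. Their boundaries map
to separating curves of $\Sigma$, and disjoint separating curves of $\Sigma$ are
isotopic. Hence all these boundaries map to one curve $\alpha$, and each
$\phi(\partial Y_j)$ is within $1$ of $\alpha$.
\end{proof}

As in \cite{sultan}, let $f$ be a mapping class of $S$ that induces a
pseudo-Anosov class of $\Sigma$. Fix a curve $c_0$ in a pants decomposition
$P_0$, and put $c_k=f^kc_0$ and $P_k=f^kP_0$. By \cite[Proposition 4.6]{mm1}
there is $\lambda>0$ with
\begin{equation}\label{eq:lox}
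d_{\CC(\Sigma)}(\phi(c_j),\phi(c_k))\geq\lambda|j-k| .
\end{equation}
Thus $(c_k)$ and $(P_k)$ are quasi-geodesics in $\CC(S)$ and $\PP(S)$. For a
curve $w$, let $\tau(w)$ be the index of a curve $c_k$ nearest to $w$, and put
$\tau(P)=\tau(P_S)$. The usual properties of nearest point projection to a
quasi-geodesic in a hyperbolic space give a constant $B$ such that:
\begin{enumerate}
\item[(a)] if $|\tau(w)-\tau(w')|>B$, then $[w,w']$ passes within $B$ of
$c_{\tau(w)}$ and of $c_{\tau(w')}$;
\item[(b)] if $w'$ is within $1$ of a geodesic from $w$ to a curve of
$P_{\tau(w)}$, then $|\tau(w)-\tau(w')|\leq B$;
\item[(c)] $\tau$ changes by at most $B$ along an edge of $\PP(S)$, and
$|\tau(P_k)-k|\leq B$.
\end{enumerate}
For an integer $N\geq1$ put
\[
E(N)=B+\delta\log_2(2KN)+2,\qquad F(N)=3B+(2E(N)+2)/\lambda .
\]

\begin{lem}\label{lem:slow}
Given $N$, the following holds for all sufficiently large $R$. If an edge path of
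length at most $NR$ from $P$ to $Q$ stays at distance at least $R$ from
$P_{\tau(P)}$, then $|\tau(P)-\tau(Q)|\leq F(N)$.
\end{lem}

\begin{proof}
Otherwise take counterexamples from $a_i$ to $b_i$ with $R_i\to\infty$.
Shortening the paths and using (c), we may assume
\[
F(N)<|\tau(a_i)-\tau(b_i)|\leq F(N)+B .
\]
Put $p_i=P_{\tau(a_i)}$ and $q_i=P_{\tau(b_i)}$. Form the cone with base points
$p_i$, taking for $s_i\geq R_i$ the distance from $p_i$ to the $i$th path. Then
$|pq|=0$, and the paths divide into $2KN$ steps of length at most $1/(2K)$ in the
cone. Lemma \ref{lem:chain} gives half-spaces $H_1\ni a,\dots,H_m\ni b$ that miss
$p$ and $q$, with $m\leq2KN$. By Lemma \ref{lem:cross}, consecutive supports
$\oY_j,\oY_{j+1}$ are disjoint.

If some support were $S$, then $m=1$. But by (a), $p_S$ is between $a_S$ and
$b_S$, so $p$ would lie in $H_1$. Thus all supports are proper.

Work at an $\omega$-typical index $i$, omitted from the notation. The curves
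$w_j=(\partial Y_j)_S$ form a path of length less than $2KN$ in $\CC(S)$. Since
$H_1$ contains $a$ and not $p$, we have $d_{Y_1}(a,p)\geq M$. By P4 and (b),
$|\tau(w_1)-\tau(a)|\leq B$. Using $q$ in the same way,
$|\tau(w_m)-\tau(b)|\leq B$. In particular $m\geq2$, and (a) applies to
$w_1,w_m$.

In a space with $\delta$-thin triangles, a geodesic lies within
$\delta\log_2\ell+1$ of any path of length $\ell\geq1$ with the same endpoints
\cite[Proposition III.H.1.6]{bh}. So each of $c_{\tau(w_1)}$ and $c_{\tau(w_m)}$
is within $E(N)$ of some $w_j$. Applying $\phi$, Lemma \ref{lem:genus2} and
\eqref{eq:lox}, we get $\lambda|\tau(w_1)-\tau(w_m)|\leq2E(N)+2$. Hence
$|\tau(a)-\tau(b)|\leq F(N)$, a contradiction.
\end{proof}

Below, \emph{strongly thick} has the meaning of Behrstock-Dru\c tu
\cite{behrstockdrutu}, which is the notion of thickness adopted in \cite{sultan}.

\begin{thm}[\cite{sultan} Section 5]\label{thm:divergence}
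The divergence of $\PP(S_{2,1})$ is superquadratic. Consequently $\PP(S_{2,1})$
is not strongly thick of order at most one.
\end{thm}

\begin{proof}
Put $L=d(P_0,P_1)\geq1$ and fix $0<\epsilon\leq1$. Let $\ell(r)$ be the least
length of an edge path from $P_{-r}$ to $P_r$ avoiding the ball of radius
$\epsilon r$ about $P_0$. We show that $\ell(r)/r^2\to\infty$.

Fix $N$, let $r$ be large, and put $R=\lfloor\epsilon r/2\rfloor$. Any such path
stays at distance at least $R$ from each $P_k$ with $|k|\leq R/L$. Consider the
part of it that starts at its last vertex with $\tau\leq0$. By (c), $\tau\geq-B$
on this part, and at its end $\tau\geq r-B>R/L$. Cut this part into subpaths of
length $NR$, the last possibly shorter. By Lemma \ref{lem:slow}, a subpath that
starts with $\tau\leq R/L$ increases $\tau$ by at most $F(N)$. So there are at
least $R/(LF(N))$ subpaths, and
\[
\ell(r)\geq NR\Bigl(\frac{R}{LF(N)}-1\Bigr),\qquad\text{whence}\qquad
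\liminf_{r\to\infty}\frac{\ell(r)}{r^2}\geq\frac{\epsilon^2N}{4LF(N)} .
\]
Since $F(N)=O(\log N)$ and $N$ is arbitrary, the first assertion follows. The
second holds because a geodesic space that is strongly thick of order at most $n$
has divergence $O(r^{n+1})$ \cite[Corollary 4.17]{behrstockdrutu}.
\end{proof}

\begin{rem}
The corresponding upper bounds, thickness of order at most two and at most cubic
divergence, come from the construction of Brock-Masur \cite{brockmasur} as
adapted in \cite[Section 5.1]{sultan}. They do not depend on the description of
the pieces, and we have not reproved them.
\end{rem}

\end{document}
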